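\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\bA{\mathbb{A}}
\def\bG{\mathbb{G}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\barM{\overline{\cM}}
\def\wt{\widetilde}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vir}{vir}
\newcommand{\wNL}{{\widetilde{\mathsf{NL}}}}
\newcommand{\Tor}{{\mathsf{Tor}}}
\newcommand{\sF}{\mathsf{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
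\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Modularity of $d$-elliptic loci for Jacobians and Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greer and Lian conjectured that the Chow classes of the $d$-elliptic loci in $\cA_g$ are the coefficients of a modular form of weight $2g$. We prove this on the closure of the Prym locus, in every dimension. This gives the full conjecture for $g\le5$. In every genus, it gives the modularity modulo rational equivalence of the virtual classes of compact type stable maps to a varying elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA_g$ be the moduli space of principally polarized abelian varieties of dimension $g\ge2$. Let $\wNL_{g,d}$ parametrize homomorphisms $E\to A$, where $E$ is an elliptic curve and the polarization of $A\in\cA_g$ has degree $d$ on $E$. The map $\wNL_{g,d}\to\cA_g$ is proper \cite[Lemma 3.4]{gl}, so we may form the series
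\begin{equation*}
\Theta(q)=\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\ge1}[\wNL_{g,d}]\,q^d\in A^{g-1}(\cA_g)[[q]].
\end{equation*}
We work over $\mathbb C$, and Chow groups have rational coefficients. Let $\Mod_{2g}\subset\bQ[[q]]$ be the space of modular forms of weight $2g$ for $\SL_2(\bZ)$. Greer and Lian \cite[Conjecture 1]{gls} conjecture that
\begin{equation}\label{conj}
\Theta\in A^{g-1}(\cA_g)\otimes\Mod_{2g};
\end{equation}
see also \cite{il}. This is also a genus 1 case of Oberdieck's conjectures on the Gromov-Witten theory of the universal abelian variety \cite{ob}.

Iribar L\'opez \cite{il} proved \eqref{conj} after tautological projection, which suffices for $g\le3$. The image of \eqref{conj} in cohomology was recently proved by Garc\'ia, Greer and Iribar L\'opez \cite{ggi}, by Yao \cite{yao}, and (as reported in \cite{ggi}) by Cheek, Tamura and Xia. These proofs use Kudla-Millson forms and do not produce rational equivalences. Our main result holds in the Chow ring.

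\begin{thm}\label{main}
Let $g\ge2$. Let $Z$ be a smooth Deligne-Mumford stack of finite type, and let $\varphi:Z\to\cA_g$ be a morphism whose image lies in the closure of the locus of Prym varieties of \'etale double covers. Then $\varphi^*\Theta\in A^{g-1}(Z)\otimes\Mod_{2g}$.
\end{thm}

The Prym locus is dense for $g\le5$, and in this range $\Mod_{2g}$ is spanned by the Eisenstein series.

\begin{thm}\label{lowg}
Conjecture \eqref{conj} is true for $g\le5$. That is, for $2\le g\le5$ and all $d\ge1$,
\begin{equation*}
[\wNL_{g,d}]=\frac{g\,\sigma_{2g-1}(d)}{6|B_{2g}|}\,\lambda_{g-1}\quad\text{in }A^{g-1}(\cA_g).
\end{equation*}
\end{thm}

For every $g$, the closure of the Prym locus contains the image of the Torelli map $\Tor:\cM_g^{\ct}\to\cA_g$. Consider the pointed degree $d$ stable maps from compact type curves to a varying elliptic curve that send the marking to the origin. Let $\mathsf{GW}_{g,d}\in A^{g-1}(\cM^{\ct}_{g,1})$ be the pushforward of their virtual class. By \cite[Theorems 1.1 and 1.2]{gl}, this is the pullback of $[\wNL_{g,d}]$. We obtain the following statement, predicted in \cite[\S1.1]{gls}.

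\begin{thm}\label{torelli}
For every $g\ge2$, we have $\Tor^*\Theta\in A^{g-1}(\cM_g^{\ct})\otimes\Mod_{2g}$, and
\begin{equation*}
\frac{(-1)^g}{24}\lambda_{g-1}+\sum_{d\ge1}\mathsf{GW}_{g,d}\,q^d\in A^{g-1}(\cM_{g,1}^{\ct})\otimes\Mod_{2g}.
\end{equation*}
\end{thm}

Thus $\lambda_{g-1}$ and the classes of degree $d<\dim\Mod_{2g}\le g/6+1$ determine all the others. Canning, Oprea and Pandharipande \cite{cop} proved that the pullback of $[\wNL_{g,1}]=[\cA_1\times\cA_{g-1}]$ to $\cM_g^{\ct}$ is tautological. Put $\Delta_g=[\wNL_{g,1}]-\frac{g}{6|B_{2g}|}\lambda_{g-1}$. When $\dim\Mod_{2g}\le2$, Theorem \ref{torelli} extends their result to all degrees.

\begin{cor}
Suppose $g\le11$ or $g=13$. Let $\sum a_dq^d$ be the normalized cusp form of weight $2g$, or zero if there is none. Then, for every $d\geq1$,
\begin{equation*}
\Tor^*[\wNL_{g,d}]=\frac{g\,\sigma_{2g-1}(d)}{6|B_{2g}|}\,\lambda_{g-1}+a_d\,\Tor^*\Delta_g ,
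\end{equation*}
and this class is tautological in the Chow ring of $\cM_g^{\ct}$.
\end{cor}

For example, $\Tor^*\Delta_6\ne0$ by \cite{cop}, and its coefficient is Ramanujan's $\tau(d)$.

The proof of Theorem \ref{main} uses torus localization on the Fano orbifolds $F(x)=uw$, where $F$ runs over the Hesse pencil of cubics. Their Gromov-Witten classes are polynomial in the Novikov variable. The curve $F=0$ is a fixed locus, and it contributes $\Theta$ composed with the mirror map of the cubic, which is modular. The master space is a variant of that of Fan and Lee \cite{fl}. The use of a degree bound follows Chang, Guo and Li \cite{cgl}, and the organization of the graph sum is Givental's \cite{giv}.

Two other contributions must be removed. The first comes from an isolated fixed point, and we kill it by an insertion on every component of the curve. The second comes from the singular cubics, which cannot be discarded because we integrate over the moduli of $E$. We do not compute it. Instead, we show that it is unchanged when the problem is twisted by certain 3-torsion translations, while the $d$-elliptic term changes in a known way. Comparing twists gives two relations among $\Theta(q)$, $\Theta(q^3)$ and $\Theta(q^9)$, which together force modularity.

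We do not prove \eqref{conj} on all of $\cA_g$ for $g\ge6$: the method needs the abelian variety to come from a curve. It also needs the abelian variety to be compact, so it does not settle Lian's quasi-modularity conjecture on $\barM_g$ \cite{lian}.

\section{Prym varieties and virtual classes}

\subsection{Allowable double covers}

A superscript $-$ denotes the anti-invariant part for a covering involution $\iota$.

\begin{defn}
Let $\cR\subset\barM_{g+1}(B\mu_2)$ be the open substack of connected admissible double covers $\wt C\to C$ such that the dual graph $\Gamma$ of $\wt C$ satisfies $H_1(\Gamma,\bQ)^-=0$. Equivalently, the identity component $P$ of $\Pic^0(\wt C)^-$ is an abelian variety. Let $\cR_n$ be the analogous stack with $n$ untwisted markings on $C$.
\end{defn}

We use the following results of Beauville \cite{beau} and Donagi-Smith \cite{ds}. The variety $P$ has dimension $g$, and half of its natural polarization is principal. The resulting map $\cR\to\cA_g$ is proper, and its image is the closure of the Prym locus. This image contains all Jacobians, and is all of $\cA_g$ when $g\le5$.

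Let $K$ be a finite abelian group of odd order, and put $K^\pm=K\rtimes\mu_2$, with $\mu_2$ acting by inversion. Let $\wt C^\nu$ be the normalization. Since $H_1(\Gamma,K)^-=0$, we have
\begin{equation}\label{H1}
H^1(\wt C,K)^-=H^1(\wt C^\nu,K)^-\cong K^{2g}.
\end{equation}
This group classifies the lifts of the double cover to a $K^\pm$-torsor. A lift has no automorphisms. It also has no further ramification at the nodes, since the monodromies would define an element of $H_1(\Gamma,K)^-$. The lifts therefore form a finite \'etale cover of $\cR_n$.

\subsection{Maps to a varying elliptic curve}

Fix a family of elliptic curves $E$ over a smooth curve $B^\circ$. For $d\ge1$, let $\mathsf N_d$ be the base change of $\wNL_{g,d}\to\cA_g\times\cA_1$ to $\cR_n\times B^\circ$. Let $[\mathsf N_d]^{\vir}$ be the Gysin pullback of $[\wNL_{g,d}]$; it has codimension $g$ relative to $\cR_n\times B^\circ$. The next lemma is the Prym version of the main result of \cite{gl}.

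\begin{lem}\label{maps}
The stack of degree $2d$ maps $f:\wt C\to E$ with $f\circ\iota=-f$ is an $E[2]$-torsor over $\mathsf N_d$. Its virtual class, as a space of stable maps to $[E/\mu_2]$, is the pullback of $[\mathsf N_d]^{\vir}$.
\end{lem}

\begin{proof}
Maps $\wt C\to E$ up to translation are the same as homomorphisms $E\to\Pic^0(\wt C)$, as both are given by rigidified line bundles on $\wt C\times E$. The homomorphism lands in $P$ if and only if $f+f\circ\iota$ is constant. The translates of $f$ for which this constant is zero form an $E[2]$-torsor. The factor 2 in the degree comes from halving the polarization.

Both stacks are unramified over $\cR_n\times B^\circ$. The relative obstruction bundle for maps is $H^1(\wt C,\cO)^-\otimes\Lie E=\Lie P\otimes\Lie E$. By \cite[Proposition 3.6]{gl}, this is the pullback of the normal bundle of $\wNL_{g,d}\to\cA_g\times\cA_1$. Each virtual class is obtained by capping the total Chern class of this bundle with the Segre class of the relative normal cone, so they agree.
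\end{proof}

\begin{rem}\label{subcurve}
The same argument applies to a connected subcurve $C_v\subset C$, whose Prym variety $P_v$ is again abelian. The anti-invariant maps $\wt C_v\to E$ form a torsor over $\Hom(E,P_v)$, under $E[2]$ if $\wt C_v$ is connected and under $E$ otherwise. In both cases the virtual class is the flat pullback of a class of codimension $\dim P_v$. For the second case, see \cite[Proposition 2.6]{gl} and its proof.
\end{rem}

\subsection{Adding marked points}

\begin{defn}
A component of a prestable pointed curve is \emph{essential} if it survives when the markings are forgotten and the curve is stabilized. Let $S\subset\cR_n$ be the open substack where every essential component of $C$ carries at least $g+1$ markings. Let $S^K\to S$ be the finite \'etale cover parametrizing classes $\chi\in H^1(\wt C,K)^-$.
\end{defn}

\begin{lem}\label{injective}
For some $n$, the pullback $A^{g-1}(\cR)\to A^{g-1}(S)$ is injective.
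\end{lem}

\begin{proof}
Let $\mathbb V\to\cR$ be the vector bundle with fiber $H^0(C,\omega_C^m)$, where $C$ denotes the coarse curve, and let $n=2gm$. Let $\mathbb V^\circ$ be the open set of sections with at least $g+1$ simple zeros at smooth points of each component.

Suppose $\omega_C^m$ has degree $e\ge m$ on a component. The restrictions of global sections to that component form a space of dimension at least $e-c$, and those violating the condition form a subset of dimension at most $e/2+c$. Here $c$ depends only on $g$. For large $m$ we conclude that $A^{g-1}(\cR)=A^{g-1}(\mathbb V^\circ)$.

In $\mathbb V^\circ\times_\cR\cR_n$, take the closure of the locus where $C$ is smooth and the markings are the zeros of the section. This closure is proper, surjective and generically finite over $\mathbb V^\circ$. It maps to $S$, because a simple zero is the limit of exactly one marking. The projection formula finishes the proof.
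\end{proof}

We fix such an $n$, and write $\Theta$ also for its pullback to $S$.

\section{Stable maps to a family of threefolds}

\subsection{The Hesse pencil}

Consider the plane cubics $E_b$ defined by
\begin{equation*}
F_b=x_1x_2x_3+b(x_1^3+x_2^3+x_3^3),\qquad b\in\bP^1.
\end{equation*}
Let $\zeta$ be a primitive cube root of unity. Let $\widehat G\subset\mathrm{GL}_3$ be generated by the scalars, the permutation matrices and $\diag(\zeta,\zeta^2,1)$. It scales all the $F_b$ by one character, and $\widehat G/\bG_m=G^\pm$ with $G\cong(\bZ/3)^2$.

We recall some classical facts \cite{ad}. On a smooth $E_b$ with origin $[1:-1:0]$, the group $G$ acts by the 3-torsion translations, and $x_1\leftrightarrow x_2$ acts by $-1$. There are four singular members $E_c$, all triangles. The stabilizer in $G$ of any side or vertex of $E_c$ is a subgroup $G_c$, and the $G_c$ are the four subgroups of order 3. The symmetries of the pencil that fix the origin permute the triangles transitively.

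Let $B\to\bP^1$ be the double cover branched at the four points $c$, which we call \emph{cusps}, and let $B^\circ$ be their complement. Let $\cE\to B$ be the family of cubics. Its Hodge line bundle $\bL$ has degree 2. This degree is invariant under isogeny, so for each $K\subset G$ the family $\cE/K$ defines a finite map $B^\circ\to\cA_1$ of degree $24\deg\bL=48$.

\begin{defn}
Let $L\to B$ be the total space of the pullback of $\cO_{\bP^1}(1)$, with fiber coordinate $u$. Let $\bP(1,1,1,3)$ be the weighted projective stack with coordinates $x_1,x_2,x_3,w$. Define
\begin{equation*}
X=\{F_b(x)=uw\}\subset\bP(1,1,1,3)\times L.
\end{equation*}
Let $\widehat G$ act on $w$ by the character above. The quotient $[X/G^\pm]$ is obtained by dividing the punctured affine cone by $\widehat G$ instead of $\bG_m$.
\end{defn}

The torus $T=\bG_m$ acts by scaling $w$ and $u$ with opposite weights. Its fixed loci are $\cE=\{u=w=0\}$ and the \emph{apex} $o=\{x=u=0\}$, near which every fiber is $[\bA^3/\mu_3]$. The one-dimensional orbits with compact closure are the rulings of the cone $u=0$, which join $\cE$ to $o$. Let $H=c_1^T(\cO(1))$, normalized to have weight zero along $\cE$, and let $W=3H+t$ be the class of $w=0$. These rational classes descend to $[X/G^\pm]$. We have $W|_o=0$, and the normal bundle of $E_b\subset X_b$ has Chern roots $W$ and $-t$.

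The map $X\to B$ is smooth except at the vertices of the triangles, where its local equation is $xy+s^2=uw$ for a coordinate $s$ on $B$. Let $\wt X$ be the blow-up of these twelve points. It is smooth, and its fiber over a cusp is a reduced normal crossings union $Y\cup_DY'$. Here $Y$ is the strict transform of $X_c$, while $Y'$ consists of three quadric threefolds and $D$ of three quadric surfaces. The $T$-fixed locus of this fiber consists of the apex, a hexagon (the fiber of the strict transform of $\cE$), and two further points on each component of $D$. At the vertices of the hexagon, $T$ acts trivially on the normal lines to $D$. At the further points it does not.

\subsection{Expanded targets}

We use stable maps to expanded degenerations \cite{li}, in the orbifold form of \cite{af}. An expansion inserts a chain of $\bP^1$-bundles over $D$, called \emph{bubbles}. The preimage of the singular locus consists of nodes whose two branches have the same positive contact order. The relative obstructions lie in $H^1(C,f^*T^{\log})$, where $T^{\log}$ is the logarithmic tangent bundle of the fibers. We need the following standard properties, all valid equivariantly.

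\begin{enumerate}[(E1)]
\item The virtual class commutes with Gysin pullback on the base.
\item If the domain or $D$ is disconnected, one may use a common expansion or separate ones. The contraction from the first moduli space to the second preserves virtual classes under pushforward. For a disconnected domain, the second space is the fiber product over $B$ of the spaces of connected maps.
\item The virtual class over a special fiber is a sum, with multiplicities depending on the contact data, of pushforwards of virtual classes of split maps. A split map is a pair of relative maps to $(Y,D)$ and $(Y',D)$ that match along $D$.
\end{enumerate}

Property (E3) is the degeneration formula. Property (E2) is an instance of Costello's pushforward theorem \cite{hw}, since the map between the stacks of expansions is birational; compare \cite[\S4]{af} and \cite{amw}.

\begin{defn}
For $k\in\frac13\bZ$, let $M_k$ be the stack of $n$-pointed genus $g+1$ stable maps of $H$-degree $k$ to expanded fibers of $[\wt X/G^\pm]\to B$, subject to two conditions: the $G^\pm$-torsor is unramified at the markings, and the induced pointed double cover stabilizes to a point of $S$. The markings may lie in the twisted sectors of $X$.
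\end{defn}

The map $p:M_k\to S^G\times L$ is proper. Since $c_1(X_b)=3H$, the virtual dimension of $M_k$ is
\begin{equation}\label{vdim}
\dim(S\times B)-3g+3k-(\text{sum of the ages at the markings}).
\end{equation}

At a $T$-fixed point of $M_k$, a finite cover of $T$ acts on the domain and on the expansion. A \emph{vertex} is a maximal connected subcurve on which the action is trivial. The remaining components are rational and are called \emph{edges}. A vertex is \emph{stable} if it survives stabilization of the pointed domain. Every essential component lies in a stable vertex.

On each bubble, the action is the natural one composed with a fiberwise scaling. We call the weight of this scaling the \emph{twist} of the bubble. The weights of the smoothing parameters of the expansion are the differences of consecutive twists, where $Y$ and $Y'$ have twist zero.

\section{Genus zero}

In this section we fix $b\in B^\circ$ and write $E=E_b$.

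\subsection{The quantum relation}

The orbifold $X_b$ retracts onto the projective cone over $E$. The even part $V$ of its equivariant Chen-Ruan cohomology is free over $\bQ[t]$ on $1,H,H^2$ and the two twisted units. Since $X_b$ is proper over $\bA^1_u$, the small quantum product $\star$ is defined without inverting $t$. It makes $V[Q^{1/3}]$ a graded ring with $\deg Q=3$, independent of $b$.

\begin{defn}
Let $\gamma=W\star W\star W-27Q\in V[Q^{1/3}]$, which is homogeneous of degree 3. Written in the basis above, it defines a Chow-valued insertion on each $M_k$.
\end{defn}

The hypersurface $X_b\subset\bP(1,1,1,3)\times\bA^1$ is cut out by an invariant section of the convex line bundle $\cO(3)$. The mirror theorem \cite{ccit} identifies its small $J$-function with
\begin{equation*}
I(z)=\sum_{k\in\frac13\bZ_{\ge0}}Q^k\,
\frac{\prod_{j=1}^{3k}(3H+jz)}{\prod_{0<j\le k,\ j-k\in\bZ}(H+jz)^3\ \prod_{j=1}^{3k}(W+jz)}\,\mathbf 1_{\langle-k\rangle}.
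\end{equation*}
No change of variables is needed, because $I=1+O(z^{-3})$. The theorem gives the equality after pushforward to the ambient space, and this pushforward is injective on $V$.

\begin{lem}\label{relation}
We have $H\star H\star\gamma=0$.
\end{lem}

\begin{proof}
Put $\mathsf H=H+zQ\partial_Q$ and $\mathsf W=3\mathsf H+t$. Then
\begin{equation*}
\mathsf H^2\,\mathsf W(\mathsf W-z)(\mathsf W-2z)\,I=3Q(3\mathsf H+z)(3\mathsf H+2z)\,I.
\end{equation*}
For $k\ge1$, this is the ratio of the coefficients of $Q^k$ and $Q^{k-1}$. For $k<1$, the coefficient on the left vanishes, because $H^2W=0$ and $W$ kills the twisted units. Setting $z=0$ in the operator gives the relation.
\end{proof}

\subsection{Tails}\label{tails}

In all localization formulas we set $t=1$. The word ``degree'' then refers to the ordinary degree of a class. Put $\Lambda=\bQ[[Q^{1/3}]]$.

A \emph{tail} of a stable vertex is a tree of rational curves that begins with an edge, meets the rest of the domain only at one point of the vertex, and carries at most one marking. Suppose that the vertex maps to $\bullet\in\{E,o\}$. We recall how tails are summed in the localization formula \cite{giv}.

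The unmarked tails insert a series $\mathbf t_\bullet(\psi)$ at arbitrarily many additional points of the vertex. The tails carrying a given marking, including the empty tail, replace its insertion $\phi$ by a series $\mathbf s_\bullet(\phi)(\psi)$. Localization of the $J$-function gives
\begin{equation}\label{tailformula}
\mathbf t_\bullet(-z)=\big[zI|_\bullet-z\big]_+,\qquad \mathbf s_\bullet(1)(-z)=\big[I|_\bullet\big]_+,
\end{equation}
where $[\ ]_+$ is the power series part of the expansion at $z=0$.

Let $\bar\psi$ be the cotangent class pulled back under the map that forgets the additional points. By the ancestor-descendant comparison \cite{km}, the insertion $\mathbf s_\bullet(\phi)(\psi)$ may be replaced by $R_\bullet(\phi)(\bar\psi)$, where
\begin{equation}\label{R}
R_\bullet(\phi)(z)=\Big[\mathbf s_\bullet(\phi)(z)+\sum_{m\ge1}\sum_a\frac{e^a}{m!}\Big\langle\frac{\mathbf s_\bullet(\phi)(z)}{z-\psi},e_a,\mathbf t_\bullet,\dots,\mathbf t_\bullet\Big\rangle_{0,m+2}\Big]_+ .
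\end{equation}
The brackets and the dual bases $e_a,e^a$ refer to the theory of the fixed locus, twisted by the inverse Euler class of its normal bundle. Write $\rho_\bullet(\phi)=R_\bullet(\phi)(0)$.

These series do not depend on the vertex. They also apply to maps to $[X_b/G^\pm]$, because the $G^\pm$-torsor is trivial on the rational trees involved.

Define $I_0,I_1\in\bQ[[Q]]$ by
\begin{equation*}
I_0+\epsilon I_1=\sum_{k\in\bZ_{\geq0}}Q^k\frac{\prod_{j=1}^{3k}(3\epsilon+j)}{\prod_{j=1}^k(\epsilon+j)^3}\pmod{\epsilon^2}.
\end{equation*}

\begin{prop}\label{genus0}
The following hold.
\begin{enumerate}[(i)]
\item $\mathbf t_E=(1-I_0)\psi+I_1H+(\text{terms of degree at least }2)$.
\item $\rho_o(\gamma)=0$.
\item $\rho_E(\gamma)\equiv(1-27Q)I_0\pmod H$.
\end{enumerate}
\end{prop}

\begin{proof}
On $E$ we have $H^2=0$, and only integral $k$ contribute to $I$. The factors $W+jz$ have constant term 1. Hence $I|_E=I_0+I_1H/z$ plus terms of positive degree in $(H,z)$, and (i) follows from \eqref{tailformula}.

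The $m$-th term of \eqref{R} for $E$ integrates a class of degree at least $m$ over $\barM_{0,m+2}$, which has dimension $m-1$. It is therefore divisible by $H$, and so $\rho_E(1)\equiv I_0\pmod H$.

A fixed 3-pointed genus zero map has exactly one stable vertex, on which $\bar\psi=0$. The 3-point function of $X_b$ therefore has the form
\begin{equation}\label{threepoint}
\langle\alpha_1,\alpha_2,\alpha_3\rangle=\theta_o(\rho_o\alpha_1,\rho_o\alpha_2,\rho_o\alpha_3)+\int_E\theta_E\cdot\rho_E\alpha_1\cdot\rho_E\alpha_2\cdot\rho_E\alpha_3,
\end{equation}
where $\theta_o$ is a trilinear form and $\theta_E$ is a unit of $\Lambda[H]/(H^2)$.

Modulo $Q^{1/3}$, the map $(\rho_o,\rho_E)$ is restriction to the fixed loci, so it is an isomorphism. Thus the quantum ring over $\Lambda$ is $\ker\rho_o\oplus\ker\rho_E$. By \eqref{threepoint}, the product of the two summands is zero. The projection to each summand is then multiplication by the corresponding component of $1$, so both summands are ideals. The class $H$ acts invertibly on $\ker\rho_E$, since $H|_o=-1/3$. Lemma \ref{relation} now shows that $\gamma\in\ker\rho_o$, which is (ii).

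Apply \eqref{threepoint} to the identity $\langle\alpha_1\star\alpha_2,1,\alpha_3\rangle=\langle\alpha_1,\alpha_2,\alpha_3\rangle$ with $\alpha_3\in\ker\rho_o$. We find that $\Phi=\rho_E/\rho_E(1)$ is a ring homomorphism to $\Lambda[H]/(H^2)$. The element $\Phi(\gamma)$ is a unit, as it reduces to $W^3$. Lemma \ref{relation} gives $\Phi(H)^2=0$, so $\Phi(H)$ is divisible by $H$. Hence $\Phi(\gamma)\equiv1-27Q\pmod H$, which proves (iii).
\end{proof}

\section{Localization}

We apply virtual localization \cite{gp,ckl} to
\begin{equation}\label{class}
\sum_kQ^k\prod_{i=1}^n\ev_i^*\gamma\cap[M_k]^{\vir}.
\end{equation}
The fixed loci lie over $u=0$, so they are proper over $S^G$.

\begin{defn}
The \emph{contribution} of a union of fixed components is the codimension $g-1$ part of the pushforward to $S^G$ of its localization term in \eqref{class}. Let $\Omega\in A^{g-1}(S^G)[[Q^{1/3}]]$ be the total contribution.
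\end{defn}

\begin{prop}\label{polynomial}
The series $\Omega$ is a polynomial in $Q^{1/3}$.
\end{prop}

\begin{proof}
By \eqref{vdim} and the homogeneity of $\gamma$, the coefficient of $Q^k$ in the pushforward of \eqref{class} by $p$ lies in $A_T^{3n+3g+1-3k}(S^G\times L)$. It vanishes for large $k$. The sum of the localization terms on $S^G\times B$ differs from it by the Euler class of $L$, which is invertible.
\end{proof}

\begin{defn}
A fixed map is \emph{apical} if some essential component maps to the apex. Otherwise, it is \emph{vertical} if some bubble has nonzero twist, and \emph{horizontal} if not.
\end{defn}

A node of the domain or of the target persists on the fixed locus if its smoothing parameter has nonzero weight. The three types are therefore open and closed, and the vertical components lie over the cusps. For maps that are not apical, every essential component maps to $\cE$ after contraction to $X$.

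\subsection{Apical components}

\begin{prop}\label{apical}
The total contribution of the apical components is zero.
\end{prop}

\begin{proof}
Remove from the domain all vertices at $o$ that contain essential components. What is left is a disconnected fixed map, consisting of the tails of these vertices and some other pieces. The gluing takes place at $o$, away from $D$. The normalization sequence therefore splits the localization term in the usual way into vertex factors, node factors, and the term of the disconnected map. By (E2), the last is a product over $B$ of the terms of the connected pieces.

Fix the other pieces, and sum over the tails as in \S\ref{tails}. The series $\mathbf t_o$, $\mathbf s_o$ and $R_o$ now have coefficients in $A^*(B)$. By (E1), modulo $A^1(B)$ they are the series of a smooth fiber. By Proposition \ref{genus0}(ii), a marking $i$ on a removed vertex, or on one of its tails, contributes a factor in the ideal generated by $\bar\psi_i$ and $A^1(B)$. The class $\bar\psi_i$ is pulled back from $S$.

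By the definition of $S$, there are at least $g+1$ such markings. The sum thus has codimension at least $g+1$ on $S^G\times B$, and at least $g$ on $S^G$.
\end{proof}

\subsection{Horizontal components}

\begin{lem}\label{contracted}
For a horizontal map over a cusp, every vertex that does not map to $o$ is contracted to a smooth point of the expanded hexagon.
\end{lem}

\begin{proof}
All twists are zero. The fixed locus of the expansion thus consists of $o$, a cycle of rational curves, and isolated points of the singular locus. The vertex must map to the cycle.

Suppose that a component of the vertex meets a node of the cycle. It does so at a node of the domain. On the other branch, a local equation for the double surface pulls back to a nonconstant $T$-invariant function. That branch therefore belongs to the vertex as well.

A generator of the dualizing sheaf of the cycle is $G$-invariant and $\mu_2$-anti-invariant. Pull it back to the double cover of the vertex. The contact orders match, so the residues form an anti-invariant 1-cycle on the dual graph of $\wt C$. This cycle is zero by the definition of $\cR$. A nonconstant component would have a nonzero residue.
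\end{proof}

Set
\begin{equation*}
q=Q^{1/3}\exp\Big(\frac{I_1}{3I_0}\Big),\qquad U=192\,(-1)^g\,(1-27Q)^n\,I_0^{-2g}.
\end{equation*}

\begin{prop}\label{horizontal}
Let $K\subset G$ be a subgroup. The horizontal contribution, restricted to $S^K\subset S^G$ and pushed forward to $S$, equals $U\cdot\Theta(q^{[G:K]})$.
\end{prop}

\begin{proof}
Over $B^\circ$, the vertices mapping to $\cE$ are given by anti-invariant maps to $\cE/G$. Let $2d$ be the total degree of these maps. Since $H$ has degree $1/3$ on $\cE/G$, their total $H$-degree is $d/3$.

\emph{Components with $d>0$.} By Lemma \ref{contracted}, these lie over $B^\circ$, where there are no expansions. Each edge covers a ruling, and is determined up to finite data by its endpoint on $\cE$. The vertices at $o$ have genus zero and are unobstructed. By Remark \ref{subcurve}, such a component $\sF$ is flat and proper over the fiber product of the spaces $\Hom(\cE/G,P_v)$, taken over the stable vertices $v$. Its virtual class is a flat pullback from this fiber product.

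Suppose that the stable vertices are joined by $e$ nodes in the stabilized pointed curve. Since $\sum_v\dim P_v=g$, the class being pulled back has dimension $\dim S+1-g-e$. The pushforward of any Chern class capped with $[\sF]^{\vir}$ has at most this dimension. Hence only $e=0$ contributes in codimension $g-1$.

When $e=0$, there is one stable vertex, of genus $g+1$, and everything else is a tail. By Lemma \ref{maps}, the contribution is the pushforward of $[\mathsf N_d]^{\vir}$ for $\cE/G$, multiplied by an integral over a fiber. With $m$ unmarked tails, this fiber consists of four copies of the $m$-dimensional fiber of $\cR_{n+m}\to\cR_n$.

Each of the $m$ factors $\mathbf t_E$ has degree at least 1. So only their linear terms matter, and only the constant terms of all the other factors. By Proposition \ref{genus0}, the markings give $(1-27Q)^nI_0^n$. The normal bundle gives $(-1)^g$. By the dilaton and divisor equations, the sum over $m$ gives
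\begin{equation*}
I_0^{-(2g+n)}\exp\Big(\frac d3\cdot\frac{I_1}{I_0}\Big).
\end{equation*}
Including the weight $Q^{d/3}$, the fiber integral is $\frac1{48}Uq^d$.

\emph{Components with $d=0$.} These may meet the cusps. The group $G$ acts freely on the smooth locus of each fiber of the expanded $\cE$, so $\chi=0$ by \eqref{H1}. Restriction to the contracted vertices gives a surjection from the fixed part of $H^1(C,f^*T^{\log})$ onto
\begin{equation*}
\bigoplus_vH^1(\wt C_v,\cO)^-\otimes\bL^{-1}=\Lie P\otimes\bL^{-1}.
\end{equation*}
It kills the classes induced by deformations of the domain and of the target, because $f$ is constant on each vertex. It therefore descends to the obstruction sheaf of $\sF$.

By the cone reduction of Kiem and Li \cite{kl}, the virtual normal cone is supported in the kernel of such a surjection. Hence $[\sF]^{\vir}=c_g(\Lie P\otimes\bL^{-1})\cap\xi$ for a reduced class $\xi$. Over $B^\circ$, the stack $\sF$ is smooth with exactly this obstruction bundle, so there $\xi=[\sF]$. Since $\lambda_g=0$ on $\cA_g$ \cite{vdg},
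\begin{equation*}
c_g(\Lie P\otimes\bL^{-1})=(-1)^g\lambda_{g-1}\,c_1(\bL).
\end{equation*}
Represent $c_1(\bL)$ by a divisor $\ell$ supported in $B^\circ$. The previous calculation now applies, with $[\mathsf N_0]^{\vir}$ taken to be $(-1)^g\lambda_{g-1}\cap[S\times\ell]$. This class pushes forward to $48$ times the constant term of $\Theta$.

\emph{Summation.} A map to $\cE/G$ has $\chi\in H^1(\wt C,K)^-$ exactly when it lifts to an anti-invariant map to $\cE/K$. The lift is unique, and if it has degree $2d'$ then $d=[G:K]\,d'$. The obstruction theories agree because $\cE/K\to\cE/G$ is \'etale. The class $[\mathsf N_{d'}]^{\vir}$ for $\cE/K$ pushes forward to $48$ times the coefficient of $q^{d'}$ in $\Theta$. Summing over $d'\ge0$ gives the result.
\end{proof}

\subsection{Vertical components}

\begin{lem}\label{support}
A vertical map over the cusp $c$ has $\chi\in H^1(\wt C,G_c)^-$.
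\end{lem}

\begin{proof}
The normalization of an essential component maps to $[E_c/G^\pm]$. Its monodromy therefore stabilizes a side or a vertex of the triangle. These stabilizers are conjugate under $G$ to $G_c^\pm$, so the image of $\chi$ with coefficients in $G/G_c$ vanishes on this component. Now apply \eqref{H1}.
\end{proof}

\begin{prop}\label{vertical}
The vertical contribution over $c$, viewed as a class on $S^{G_c}$, is the pullback of a series $\mathsf V_c\in A^{g-1}(S)[[Q^{1/3}]]$.
\end{prop}

The idea is to deform $\chi$ to zero inside the Prym variety. This is possible for the two pieces of the special fiber, but not for its smoothing. We first reduce to the special fiber by means of a second torus.

\begin{proof}
By symmetry, take $c$ to be $b=0$, so that $G_c$ is generated by $\diag(\zeta,\zeta^2,1)$. Over $S^{G_c}$ we may replace $G^\pm$ by $G_c^\pm$.

\emph{Step 1: separating the nodes.} Repeat the construction of $\wt X$ for the $G_c^\pm$-invariant cubics
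\begin{equation*}
x_1x_2x_3+s_1^2(x_1^3+x_2^3)+s_2^2x_3^3,\qquad 27s_1^4s_2^2\ne-1.
\end{equation*}
The parameter $s_1$ smooths two components of $D$, and $s_2$ smooths the third. Use a separate expansion for each parameter.

Near the origin, the diagonal $s_1=s_2$ is our original family, so (E1) and (E2) compare the two theories. The contraction in (E2) preserves the three types of fixed maps, because each bubble survives, with the same twist, in at least one of the two expansions.

Divide the vertical locus into open and closed parts $\sF_1$ and $\sF_2$, according to whether or not the first expansion has a nonzero twist. Then $\sF_i$ lies over the line $s_i=0$, which is an $\bA^1$. Its localization term pushes forward to a series $v_i$ with coefficients in
\begin{equation*}
A^*(S^{G_c}\times\bA^1)=A^*(S^{G_c}).
\end{equation*}
The diagonal meets both lines transversally. The contribution we want is therefore the codimension $g-1$ part of $v_1+v_2$.

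\emph{Step 2: restricting to the special fiber.} Let $T'=\bG_m$ act by
\begin{equation*}
(x_1,x_2,x_3,s_1,s_2)\mapsto(a^2x_1,\,a^2x_2,\,a^{-4}x_3,\,a^{-3}s_1,\,a^6s_2),
\end{equation*}
fixing $u$ and $w$. It commutes with $T$ and $G_c^\pm$, and the insertions have equivariant lifts. If $\delta$ is its equivariant parameter, then $v_i$ lifts to a series $v_i(\delta)$ with coefficients in $A^*(S^{G_c})\otimes\bQ[\delta]_{(\delta)}$.

Take the Gysin pullback of the term of $\sF_i$ to the origin of the $(s_1,s_2)$-plane. By the self-intersection formula, the result is $\delta_iv_i(\delta)$, where $\delta_i$ is the weight of $s_i$. As $\delta_i$ is a nonzero multiple of $\delta$, it suffices to show that $\delta_iv_i(\delta)$ is pulled back from $S$.

By (E3), this class is a sum of $T$-localization terms on spaces of split maps. Each bubble of a split map belongs to one of its two relative maps. The conditions that define $\sF_i$ thus make sense for split maps, with no reference to the smoothing.

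\emph{Step 3: deforming the torsor.} Let a third copy of $\bG_m$ act on $X_c=\{x_1x_2x_3=uw\}$ by $\diag(a^2,a^{-2},1)$. It acts on the pair $(Y,D)$. It also acts on the three quadrics $xy+s^2=uw$ that make up $Y'$, if we give the homogeneous coordinate $s$ the weights $-3$, $3$ and $0$, respectively. Together with $x_1\leftrightarrow x_2$, this defines an action of $\mathrm O_2=\bG_m\rtimes\mu_2$ on both pairs. The action is compatible along $D$, commutes with $T\times T'$, and restricts to the given action of $G_c^\pm=\mu_3\rtimes\mu_2$.

Let $\cP\to S$ be the Prym scheme. For a line bundle $\eta\in\cP$, the bundle $\eta\otimes\iota^*\eta^{-1}$ canonically defines an $\mathrm O_2$-torsor on $C$ lifting the double cover. On $\cP[3]$, this construction is multiplication by 2. It therefore identifies $\cP[3]$ with $S^{G_c}$, compatibly with the torsors.

Twist both pairs by the universal $\mathrm O_2$-torsor, and let $\cK\to\cP$ be the space of split stable sections of the resulting bundles over $C$. In each degree, it is proper over $\cP\times\bA^1_u$. It has the usual relative perfect obstruction theory, and its restriction to $\cP[3]$ is the space of split maps in Step 2.

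The conditions that define $\sF_i$ single out an open and closed part of the $T$-fixed locus of $\cK$. Its localization term, with the multiplicities of (E3), is a class $\kappa_i$ on $\cP$. The restriction of $\kappa_i$ to $\cP[3]$ is $\delta_iv_i(\delta)$.

On the rational Chow groups of an abelian scheme, the operator $[3]_*$ is invertible \cite{dm}. After base change to $S^{G_c}$, the universal 3-torsion section therefore has the same class as the zero section. So the pullbacks of $\kappa_i$ along these two sections agree, and the second comes from $S$.
\end{proof}

\section{Modularity}

Put $\nu=(3^{2g}+3)/4$.

\begin{prop}\label{tworelations}
Each of the two series
\begin{equation*}
\Theta(q^3)-\nu\,\Theta(q^9),\qquad\Theta(q)-3^{2g}\,\Theta(q^9)
\end{equation*}
is $I_0^{2g}(1-27Q)^{-n}$ times a polynomial in $Q^{1/3}$ with coefficients in $A^{g-1}(S)$.
\end{prop}

\begin{proof}
Restrict $\Omega$ to $S^K$ and push forward to $S$. By Propositions \ref{polynomial}, \ref{apical}, \ref{horizontal} and \ref{vertical}, together with Lemma \ref{support}, the series
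\begin{equation*}
U\,\Theta(q^{[G:K]})+\sum_c|K\cap G_c|^{2g}\,\mathsf V_c
\end{equation*}
is a polynomial. Let $\mathsf V=\sum_c\mathsf V_c$. Take $K=0$, then the average over the four groups $K=G_c$, and then $K=G$. We find that
\begin{equation*}
U\,\Theta(q^9)+\mathsf V,\qquad U\,\Theta(q^3)+\nu\,\mathsf V,\qquad U\,\Theta(q)+3^{2g}\,\mathsf V
\end{equation*}
are polynomials. Eliminate $\mathsf V$.
\end{proof}

We recall the modular description of the mirror map \cite{bb,bbg}. With $\eta$ now the Dedekind function, let
\begin{equation*}
\mathsf a(\tau)=\sum_{i,j\in\bZ}e^{2\pi\sqrt{-1}\,(i^2+ij+j^2)\tau},\qquad
\mathsf b(\tau)=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad
\mathsf c(\tau)=\frac{3\eta(3\tau)^3}{\eta(\tau)}.
\end{equation*}
If $q^3=Qe^{I_1/I_0}$ is set equal to $e^{2\pi\sqrt{-1}\,\tau}$, then
\begin{equation}\label{borwein}
I_0=\mathsf a,\qquad Q^{1/3}=\frac{\mathsf c}{3\mathsf a},\qquad1-27Q=\frac{\mathsf b^3}{\mathsf a^3}.
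\end{equation}
The forms $\mathsf a$ and $\mathsf c^3$ have weights 1 and 3 for $\Gamma_0(3)$, and $\mathsf c(3\tau)$ has weight 1 for $\Gamma_0(9)$. All three have the quadratic character of conductor 3. The zeros of $\mathsf a$ form the $\Gamma_0(3)$-orbit of $(3+\sqrt{-3})/6$, on which $j(\tau)=j(3\tau)=0$.

\begin{prop}\label{modular}
We have $\Theta\in A^{g-1}(S)\otimes\Mod_{2g}$.
\end{prop}

\begin{proof}
Apply a linear functional on $A^{g-1}(S)$ to $\Theta$, and write the result as a formal Fourier series $\theta(\tau)$. Since $\Mod_{2g}$ is finite-dimensional, it suffices to show that $\theta\in\Mod_{2g}$.

The first series in Proposition \ref{tworelations} involves only powers of $q^3$, so its polynomial involves only powers of $Q$. By \eqref{borwein},
\begin{equation*}
f(\tau)=\theta(\tau)-\nu\,\theta(3\tau)
\end{equation*}
is a meromorphic modular form of weight $2g$ for $\Gamma_0(3)$. Its poles in the upper half-plane lie among the zeros of $\mathsf a$. It follows that $\theta(\tau)-\nu^2\theta(9\tau)=f(\tau)+\nu f(3\tau)$ is a meromorphic modular form of weight $2g$ for $\Gamma_0(9)$. By the second series and \eqref{borwein}, so is $\theta(\tau)-3^{2g}\theta(9\tau)$.

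Now $4(\nu-3^g)=(3^g-1)(3^g-3)$, which is positive for $g\ge2$. Subtracting, we see that $\theta(9\tau)$ is a meromorphic modular form for $\Gamma_0(9)$. Thus $\theta$ converges near the cusp, continues meromorphically to the upper half-plane, and is invariant in weight $2g$ under $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It is also invariant under $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and these matrices generate $\SL_2(\bZ)$.

Suppose that $\theta$ has a pole at $\tau$. If $\mathsf a(\tau)\ne0$, then $f$ is regular at $\tau$, so $\theta$ has a pole at $3\tau$. If $\mathsf a(\tau)=0$, then $3\tau$ is $\SL_2(\bZ)$-equivalent to $\tau$, and the same conclusion holds. Iterating gives poles of arbitrarily large imaginary part, which contradicts convergence near the cusp. Hence $\theta$ is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
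Let $\alpha\in A^{g-1}(\cA_g)$ be a finite linear combination of the coefficients of $\Theta$, such that the same combination of Fourier coefficients vanishes on $\Mod_{2g}$. We must show that $\varphi^*\alpha=0$. By Proposition \ref{modular} and Lemma \ref{injective}, the pullback of $\alpha$ to $\cR$ is zero.

We may assume that $Z$ is irreducible. The projection $Z\times_{\cA_g}\cR\to Z$ is proper and surjective, so some integral closed substack $Z'$ is generically finite and surjective over $Z$. Then $\alpha\cap[Z']=0$, and the projection formula gives $\varphi^*\alpha=0$.
\end{proof}

Theorems \ref{lowg} and \ref{torelli} are the cases where $Z$ is $\cA_g$, $\cM_g^{\ct}$ or $\cM_{g,1}^{\ct}$.

\begin{rem}
The case $g=1$ gives a check on the constants. There $\Theta=-E_2/24$ and $\nu=3$. The two series of Proposition \ref{tworelations} become the classical modular forms $E_2(\tau)-3E_2(3\tau)$ and $E_2(\tau)-9E_2(9\tau)$, up to rescaling. The elimination in Proposition \ref{modular} fails because $\nu^2=3^{2g}$, as it must, since $E_2$ is not modular.
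\end{rem}

\begin{thebibliography}{99}

\bibitem{af} D. Abramovich and B. Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016).

\bibitem{amw} D. Abramovich, S. Marcus and J. Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem{ad} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. \textbf{55} (2009).

\bibitem{beau} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. \textbf{41} (1977).

\bibitem{bbg} B. Berndt, S. Bhargava and F. Garvan, \emph{Ramanujan's theories of elliptic functions to alternative bases}, Trans. Amer. Math. Soc. \textbf{347} (1995).

\bibitem{bb} J. Borwein and P. Borwein, \emph{A cubic counterpart of Jacobi's identity and the AGM}, Trans. Amer. Math. Soc. \textbf{323} (1991).

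\bibitem{cop} S. Canning, D. Oprea and R. Pandharipande, \emph{Tautological and non-tautological cycles on the moduli space of abelian varieties}, arXiv:2408.08718.

\bibitem{cgl} H.-L. Chang, S. Guo and J. Li, \emph{Polynomial structure of Gromov-Witten potential of quintic 3-folds}, Ann. of Math. \textbf{194} (2021).

\bibitem{ckl} H.-L. Chang, Y.-H. Kiem and J. Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. \textbf{308} (2017).

\bibitem{ccit} T. Coates, A. Corti, H. Iritani and H.-H. Tseng, \emph{Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem{dm} C. Deninger and J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. \textbf{422} (1991).

\bibitem{ds} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. \textbf{146} (1981).

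\bibitem{fl} H. Fan and Y.-P. Lee, \emph{Towards a quantum Lefschetz hyperplane theorem in all genera}, Geom. Topol. \textbf{23} (2019).

\bibitem{ggi} L. Garc\'ia, F. Greer and A. Iribar L\'opez, \emph{Symplectic Noether-Lefschetz modularity}, arXiv:2611.37860.

\bibitem{vdg} G. van der Geer, \emph{Cycles on the moduli space of abelian varieties}, in Moduli of curves and abelian varieties, Vieweg, 1999.

\bibitem{giv} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem{gp} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem{gl} F. Greer and C. Lian, \emph{$d$-elliptic loci and the Torelli map}, arXiv preprint, April 2024.

\bibitem{gls} F. Greer and C. Lian, with an appendix by N. Sweeting, \emph{Modularity of $d$-elliptic loci with level structure}, arXiv:2411.00957.

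\bibitem{hw} L. Herr and J. Wise, \emph{Costello's pushforward formula: errata and generalization}, Manuscripta Math. \textbf{171} (2023).

\bibitem{il} A. Iribar L\'opez, \emph{Noether-Lefschetz cycles on the moduli space of abelian varieties}, arXiv preprint, 2024.

\bibitem{kl} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem{km} M. Kontsevich and Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

\bibitem{li} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).

\bibitem{lian} C. Lian, \emph{$d$-elliptic loci in genus 2 and 3}, arXiv:2004.06768.

\bibitem{ob} G. Oberdieck, \emph{Gromov-Witten theory of abelian varieties in families and modular forms}, arXiv:2608.16737.

\bibitem{yao} H. Yao, \emph{Cohomological modularity of Noether-Lefschetz cycles on $\cA_g(N)$}, arXiv:2611.37619.

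\end{thebibliography}

\end{document}
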